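# The Lamellar-to-Droplet Transition in Ternary Amphiphilic Systems with Films of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase diagrams of the curvature model for oil, water and amphiphile are usually obtained by comparing a few trial geometries. We minimize the curvature energy over all embedded films, of any shape and topology. The tool is a new sharp inequality between volume, area, total mean curvature and bending energy. For $\bar\kappa\le-\kappa$, and for $\bar\kappa\le-2\kappa/3$ if the film thickness is neglected, it gives the exact ground states below close packing: lamellae coexisting with droplets, droplets alone, and droplets with excess oil. It also gives the exact least energy of a closed aggregate in contact with the lamellar phase. We prove that the lamellar region of the thermal model of Schwarz, Swamy and Gompper can only grow as the spontaneous curvature decreases. For stiff films we estimate that it approaches the water apex exponentially.

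## 1. Introduction

A monolayer of long-chain amphiphiles between oil and water is commonly described as a surface with the curvature energy [1]

$$
\mathcal H_{curv}=\int dS\,\big[2\kappa(H-c_0)^2+\bar\kappa K\big].\tag{1}
$$

Here $H$ and $K$ are the mean and Gaussian curvatures, $\kappa$ is the bending rigidity and $\bar\kappa$ the saddle-splay modulus. For non-ionic amphiphiles, the spontaneous curvature $c_0$ falls linearly to zero at the phase inversion temperature [2].

Phase diagrams for $c_0>0$ have been built from lists of candidate structures. Safran, Turkevich and Pincus [3] compared planes, cylinders and spheres. Wang and Safran [4] added two cubic structures, and Schwarz and Gompper [5] compared seventeen phases of constant mean curvature. Schwarz, Swamy and Gompper [6] assumed that only lamellae and droplets survive for sufficiently negative $\bar\kappa$. They added undulations and van der Waals forces, and found numerically that the lamellar phase advances towards the water apex as $c_0$ decreases. Such comparisons give upper bounds on the energy. They cannot exclude discs, vesicles, perforated lamellae, networks, or any other shape missing from the list.

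A matching lower bound requires an upper bound on $\int H\,dS$ in terms of the bending energy and the enclosed volume. The planar analogue is the inequality $(\int k^2ds)^2\cdot\text{Area}\ge4\pi^3$ for simple closed curves, due to Bucur and Henrot [7] and to Ferone, Kawohl and Nitsch [8]. For surfaces, Miura [9] obtained a related bound for convex shapes, with a non-optimal constant. Röger and Schätzle [10] bounded the isoperimetric deficit by the bending energy, with a constant that is not explicit. The recent extensions of Minkowski's inequality [11] bound $\int|H|\,dS$ from below, which is the opposite direction.

In this paper we prove a sharp upper bound that needs no assumption of convexity, symmetry or topology. We use it to derive the two-phase hypothesis of Ref. [6] at zero temperature, in an explicit range of $\bar\kappa$, and then turn to the approach of the lamellar phase to the water apex.

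## 2. The Model

The film $\Sigma$ is the smooth embedded boundary of a bounded region $\Omega$, which contains the oil and the amphiphile tails. It may have any number of components, of any genus. Extended phases are treated as limits of large finite pieces. We write $V$ for the volume of $\Omega$, $A$ for the area of $\Sigma$, and $M=\int H\,dS$.

The outward normal is $\nu$. The shape operator $S$ has eigenvalues $c_1,c_2$, which are positive on an oil droplet. We put

$$
D=|c_1-c_2|/2,\qquad D^2=H^2-K .
$$

Lengths are in units of the amphiphile length, and $\delta$ is the tail length. As in Ref. [5], the amphiphile volume is $A$ and the oil volume is $V-\delta A$. The ratio of the oil and amphiphile volume fractions is therefore

$$
\phi_o/\phi_s=\omega-\delta,\qquad \omega=V/A .
$$

Equal heads and tails correspond to $\delta=1/2$, and an ideal surface to $\delta=0$. An oil-free ("dry") bilayer has tail thickness $2\delta$, and a dry spherical micelle has radius $3\delta$.

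For $\mathbf a\in\Sigma$, let $\tau(\mathbf a)$ be the radius of the largest ball in $\Omega$ that touches $\Sigma$ at $\mathbf a$. We call the film *admissible* if $\tau\ge\delta$ everywhere, so that no oil layer is thinner than a dry bilayer. For $\delta=0$ every film is admissible. We impose no condition on the water side. Any such condition would preserve our lower bounds.

The inward normal segments of length $\tau$ cover $\Omega$ once, up to a set of measure zero. Hence

$$
V=\int dS\int_0^\tau J_s\,ds,\qquad J_s=(1-sc_1)(1-sc_2)=(1-sH)^2-s^2D^2 .\tag{2}
$$

Since $\tau c_i\le1$, we have $J_s\ge0$ for $0\le s\le\tau$, and $1-\tau H\ge\tau D$.

Finally, let $r=-\bar\kappa/2\kappa\in(0,1)$, $\beta=r/(1-r)$ and $\bar c=c_0/(1-r)>0$. Then

$$
\mathcal H_{curv}=2\kappa c_0^2A+2\kappa(1-r)\,\mathcal E,\qquad 
\mathcal E=\int dS\,(H^2+\beta D^2-2\bar cH).\tag{3}
$$

At fixed composition only $\mathcal E$ matters.

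## 3. The Curvature Inequality

**Theorem 1.** *For every admissible film and every $R>0$ with $R\ge3\delta$,*

$$
I_R\equiv V-\frac{2R}{3}A+\frac{R^2}{3}M+\Big(\frac{2R}{3}-\delta\Big)\int(1-RH)^2dS+\frac{R^3}{3}\int D^2dS\ \ge\ 0 .\tag{4}
$$

The integrand balances exactly for two structures: $I_R$ vanishes for spheres of radius $R$, and it vanishes per unit area for flat dry bilayers.

For $\delta=0$, Eq. (4) reads $R^2M\le V+\frac23R^3Q$, with $Q=\int(H^2+\frac12D^2)\,dS$. The choice $R^3=3V/Q$ gives

$$
\Big(\int H\,dS\Big)^3\le3V\Big(\int\big(H^2+\tfrac12D^2\big)\,dS\Big)^2 \tag{5}
$$

for every bounded smooth region, with equality for balls. The integrand on the right is the square of the normal curvature, averaged over tangent directions. Thus Eq. (5) is a three-dimensional counterpart of the inequality of Refs. [7,8].

### 3.1 Reduction to a local problem

We rescale to $R=1$, so that $\delta\le1/3$, and put $\lambda=1-\delta\ge2/3$. Inserting $\int_0^\tau J_s\,ds=1-H+K/3-\int_\tau^1J_s\,ds$ into Eq. (4) gives

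$$
I_1=\int P\,dS,\qquad P=\lambda(1-H)^2-\int_\tau^1J_s\,ds .\tag{6}
$$

The function $P$ can be negative. We shall add a term with non-positive integral that makes it non-negative at every point.

This term comes from the medial axis $\mathcal M$, the set of centres $\mathbf a-\tau(\mathbf a)\nu(\mathbf a)$. We use the following classification [12,13]. For a dense set of smooth embeddings, called generic, $\mathcal M$ consists of finitely many of each of these pieces:

- smooth *sheets*, where the ball touches $\Sigma$ at exactly two points, with $J_\tau>0$ at both;
- *edges*, which are curves where the two contact points merge;
- *triple lines*, where the ball has three contacts and three sheets meet;
- points at which these curves end.

The curves have finite length. Contact points of balls centred outside the sheets form a set of zero area in $\Sigma$.

It suffices to prove Eq. (4) for generic films. Indeed,

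$$
\frac1{\min\tau}=\sup_{\mathbf a\ne\mathbf a'}\frac{2(\mathbf a-\mathbf a')\cdot\nu(\mathbf a)}{|\mathbf a-\mathbf a'|^2}
$$

depends continuously on the embedding in the $C^2$ topology. An admissible film is therefore a limit of generic films that are admissible for tail lengths $\delta'\le\delta$ with $\delta'\to\delta$. The quantity $I_R$ is continuous in this limit.

### 3.2 Integration by parts on the medial axis

Transferring surface integrals to the medial axis is a technique due to Damon [14]. Our addition is a vector field whose flux through the triple lines has a definite sign.

**Lemma 1.** *Let $\Sigma$ be generic, and let $G(\tau)\ge0$ be continuously differentiable. There are an angle $\alpha$ and a unit tangent vector $e$, defined almost everywhere on $\Sigma$, such that*

$$
\int dS\,\Big\{\sin^2\!\alpha\;G\,(H-\tau K)+\cos^2\!\alpha\,\Big[-\tfrac12G'J_\tau+G\,(H-e\cdot Se)\Big]\Big\}\le0 .\tag{7}
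$$

*Proof.* At a point of a sheet, write the normals at the two contacts as

$$
\nu_\pm=\mathbf w\pm N\sin\alpha,\qquad |\mathbf w|=\cos\alpha,\qquad 0<\alpha\le\pi/2 .
$$

The distances to the two nearby pieces of $\Sigma$ have gradients $-\nu_\pm$, and both equal $\tau$ on the sheet. Hence $N$ is the unit normal of the sheet, $\mathbf w$ is tangent to it, and $\nabla_{\mathcal M}\tau=-\mathbf w$.

The derivative of $\nu_\pm$ along a tangent vector $X$ is $B_\pm X$. Here $B=S(1-\tau S)^{-1}$ is the shape operator of the parallel surface, extended by $B\nu=0$. Denote the average over the two contacts by $\langle\cdot\rangle$. The relation $B_\pm\nu_\pm=0$ gives $\mathbf w\cdot B_\pm\mathbf w=\sin^2\!\alpha\;N\cdot B_\pm N$. Using $\sin^2\alpha=1-|\mathbf w|^2$, we obtain

$$
\operatorname{div}_{\mathcal M}\mathbf w=\langle\operatorname{tr}B-N\cdot BN\rangle,\qquad
\mathbf w\cdot\nabla_{\mathcal M}\sin\alpha=-\sin\alpha\,\langle N\cdot BN\rangle .
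$$

The projection of $N$ onto $\nu_\pm^\perp$ has length $\cos\alpha$. Let $e_\pm$ be its direction, chosen arbitrarily if $\cos\alpha=0$. Then $N\cdot BN=\cos^2\!\alpha\;e\cdot Be$. The field $Y=G(\tau)\sin\alpha\;\mathbf w$ therefore satisfies

$$
\operatorname{div}_{\mathcal M}Y=\sin\alpha\sum_\pm\Big[-\tfrac12G'\cos^2\!\alpha+G\big(\tfrac12\operatorname{tr}B_\pm-\cos^2\!\alpha\;e_\pm\cdot B_\pm e_\pm\big)\Big].
$$

On each side the area elements are related by $\sin\alpha\,d\mathcal M=J_\tau\,dS$. On the tangent plane of $\Sigma$ we have $J_\tau B=S-\tau K$. It follows that the left side of Eq. (7) equals $\int\operatorname{div}_{\mathcal M}Y\,d\mathcal M$. This integral converges absolutely, because the integrand in Eq. (7) is bounded.

We apply the divergence theorem to each sheet. The end points of the curves do not contribute, since $Y$ is bounded. The edges do not contribute, since $\sin\alpha\to0$ there.

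On a triple line the normals $\nu_1,\nu_2,\nu_3$ have equal components along the line. Their projections onto the perpendicular plane form a triangle, whose side $jk$ has length $2\sin\alpha_{jk}$. Let $X_{jk}$ be the unit vector in this plane that points into the sheet with contacts $j,k$.

This vector is perpendicular to $\nu_j-\nu_k$. The third contact $i$ is farther away on this sheet, so $(\nu_j-\nu_i)\cdot X_{jk}\ge0$. Thus $X_{jk}$ is the outward normal of the side $jk$, and $\mathbf w_{jk}\cdot X_{jk}$ is the signed distance from the origin to that side. The total flux *out of* the three sheets, per unit length, is

$$
-G\sum_{jk}\sin\alpha_{jk}\;\mathbf w_{jk}\cdot X_{jk}=-G\times(\text{area of the triangle})\le0 .\qquad\square
$$

Since $|H-e\cdot Se|\le D$, Eqs. (6) and (7) give

$$
I_1\ge\int dS\,(f_1\sin^2\!\alpha+f_2\cos^2\!\alpha),\tag{8}
$$

where

$$
f_1=P+G\,(H-\tau K),\qquad f_2=P-\tfrac12G'J_\tau-GD .
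$$

### 3.3 Choice of the weight

For $\tau\ge1$ we take $G=0$. For $\delta\le\tau<1$ we put

$$
\varepsilon=1-\tau,\quad x=\varepsilon/\lambda\in(0,1],\quad j=\frac{x+2x^2}{3},\quad k=2+j,\quad G=\frac{k\varepsilon^2}{3}.\tag{9}
$$

This function is non-negative and continuously differentiable, and $0\le j\le x\le1$.

**Lemma 2.** *With this choice, $f_1\ge0$ and $f_2\ge0$ at every point.*

*Proof.* For $\tau\ge1$, both functions equal $\lambda(1-H)^2+\int_1^\tau J_s\,ds\ge0$.

For $\tau<1$, let

$$
z=1-H,\qquad q=1-\tau H,\qquad u=\tau D .
$$

Then $q\ge u\ge0$, $\varepsilon H=q-z$, $\varepsilon=q-\tau z$ and $J_\tau=q^2-u^2$. Evaluating the integral in Eq. (6) gives

$$
3P/\varepsilon=(3/x-1)z^2-qz-q^2+D^2+Du+u^2 .\tag{10}
$$

*The function $f_1$.* We have $H-\tau K=qH+\tau D^2$. Dropping the non-negative terms that contain $D$ or $u$ leaves

$$
3f_1/\varepsilon\ge(3/x-1)z^2-(k+1)qz+(k-1)q^2 .
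$$

This form is non-negative if $(k+1)^2\le4(3/x-1)(k-1)$. Equivalently, we need

$$
x(3-k)^2\le12(k-1)(1-x).
$$

Now $3-k=(1-x)(3+2x)/3$ lies in $[0,1]$, so the left side is at most $\frac53(1-x)$. The right side is at least $12(1-x)$.

*The function $f_2$.* Differentiating Eq. (9) gives $-G'/2=\varepsilon(2+g)/3$, with $g=x/2+4x^2/3$. Also $3GD/\varepsilon=kD(q-\tau z)=kqD-kzu$. Hence

$$
3f_2/\varepsilon=(3/x-1)z^2-z(q-ku)+(1+g)(q^2-u^2)+D^2+Du-kqD .
$$

Because $3/x-1\ge2/x$, the two terms containing $z$ sum to at least $-x(q-ku)^2/8$. Substitute $b=1+j$, $q=u+y$ with $y\ge0$, and $D=bu+\eta$. Collecting terms gives

$$
\begin{aligned}
\frac{3f_2}{\varepsilon}\ge{}&\Big(\eta-\frac{ky}{2}\Big)^2+\Big(\frac{x}{24}+\frac{2x^2}{3}-\frac{j^2}{4}\Big)y^2\\
&+\Big(\frac{2x^2}{3}-j^2+\frac{xb}{4}\Big)yu+bu\Big(\eta-\frac{xbu}{8}\Big).
\end{aligned}\tag{11}
$$

The coefficient of $y^2$ is non-negative because $j\le x$. Since $j^2\le xj$, the coefficient of $yu$ is at least

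$$
x\Big(\frac{2x}{3}+\frac14-\frac{3j}{4}\Big)\ge x\Big(\frac14-\frac{x}{12}\Big)\ge0 .
$$

For the last term, $\lambda\ge2/3$ gives

$$
D-u=\frac{\lambda x}{1-\lambda x}\,u\ge\frac{2x}{3-2x}\,u .
$$

Together with $b\le2$, this yields

$$
\eta-\frac{xbu}{8}\ge xu\Big[\frac{2}{3-2x}-\frac{1+2x}{3}-\frac14\Big]
=xu\,\frac{16x^2-10x+3}{12(3-2x)}\ge0 ,
$$

because the numerator has negative discriminant. $\square$

Lemma 2 and Eq. (8) prove Theorem 1.

## 4. Phase Diagrams

We assume $\bar c\,\delta<1/6$ throughout, so that a dry bilayer has a lower curvature energy per area than a dry micelle.

### 4.1 Ground states

Define

$$
p(R)=\frac{6(1-\bar cR)}{R^3},\qquad \sigma(R)=\frac{4\bar cR-3}{R^2}.
$$

The polynomial $R^3(\sigma+p\delta)=4\bar cR^2-(3+6\bar c\delta)R+6\delta$ is non-positive at $R=3\delta$ and positive at $R=1/\bar c$. Its larger root,

$$
R_*=\frac{3+6\bar c\delta+\sqrt{3(3-2\bar c\delta)(1-6\bar c\delta)}}{8\bar c},\tag{12}
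$$

therefore satisfies $3\delta\le R_*<1/\bar c$.

**Theorem 2.** *Suppose that*

$$
\bar\kappa\le-\frac{2\kappa}{3(1-\delta/R_*)} .\tag{13}
$$

*This holds whenever $\bar\kappa\le-\kappa$, and for $\delta=0$ it reads $\bar\kappa\le-2\kappa/3$. Then every admissible film with $\omega\ge\delta$ satisfies $\mathcal E/A\ge e_0(\omega)$, with $e_0$ as follows.*

| Composition | $e_0(\omega)$ | Optimal structure |
|---|---|---|
| $\delta\le\omega\le R_*/3$ | $-p(R_*)(\omega-\delta)$ | dry lamellae and droplets of radius $R_*$ |
| $R_*/3\le\omega\le1/(3\bar c)$ | $1/(9\omega^2)-2\bar c/(3\omega)$ | droplets of radius $3\omega$ |
| $\omega\ge1/(3\bar c)$ | $-\bar c^{\,2}$ | droplets of radius $1/\bar c$ and excess oil |

*The listed structures attain the bound in the thermodynamic limit whenever $\Omega$ fills a fraction less than $\pi/\sqrt{18}$ of the sample. If the inequality (13) is strict, every sequence of films with $\mathcal E/A-e_0\to0$ satisfies $A^{-1}\int D^2dS\to0$.*

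*Proof.* Comparing the coefficients of $V$, $A$, $M$, $\int H^2dS$ and $\int D^2dS$ gives the identity

$$
\mathcal E+\sigma A+pV=pI_R+R^2(\sigma+p\delta)\int(H-1/R)^2dS+\big[\beta-2(1-\bar cR)\big]\int D^2dS .\tag{14}
$$

For $R_*\le R\le1/\bar c$ we have $p\ge0$ and $\sigma+p\delta\ge0$, and Theorem 1 gives $I_R\ge0$.

The equation for $R_*$ can be written as $1-\bar cR_*=1/(4-6\delta/R_*)$. Condition (13) is therefore equivalent to $\beta\ge2(1-\bar cR_*)$. So the last coefficient in Eq. (14) is also non-negative, and

$$
\mathcal E/A\ge-\sigma(R)-p(R)\,\omega .
$$

The choices $R=R_*$, $R=3\omega$ and $R=1/\bar c$ give the three rows of the table. If (13) is strict, the last coefficient in Eq. (14) is bounded away from zero, which proves the final statement.

For attainment, the right side of Eq. (14) vanishes on spheres of radius $R$. At $R=R_*$ it also vanishes on flat dry bilayers. We realize these as large discs with rounded rims, whose cost per area tends to zero. At $R=1/\bar c$ we have $p=0$, and the excess oil can form one large ball of negligible area. The bound on the volume fraction leaves room for the droplets. $\square$

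The last statement of the theorem excludes every structure whose two principal curvatures differ appreciably on a finite fraction of the film. This covers cylinders, networks of tubes and bicontinuous phases.

In the Gibbs triangle, the phase boundaries are two straight lines through the water apex:

$$
\phi_o/\phi_s=R_*/3-\delta\qquad\text{and}\qquad\phi_o/\phi_s=1/(3\bar c)-\delta .
$$

The first bounds the lamellar–droplet coexistence region, and the second is the emulsification failure. Once only spheres and planes are allowed, both follow from a common-tangent construction. What Theorem 2 adds is that no other film does better.

For $\delta=0$, the coexisting droplets have $R_*=3/(4\bar c)$. The crossing of the two energy curves at $R=1/(2\bar c)$, which Ref. [5] uses to locate the transition, lies inside the coexistence region.

### 4.2 Growth of the lamellar region

We now include thermal fluctuations and long-range forces. Suppose each homogeneous state has a free-energy density

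$$
f=f_0+2\kappa c_0^2\phi_s-4\kappa c_0m ,\tag{15}
$$

where $m$ is the total mean curvature per unit volume, and $m=0$ for lamellae. The term $f_0$ is arbitrary but independent of $c_0$. The model of Ref. [6] has this form, with all its steric, entropic and van der Waals terms included in $f_0$. For droplets of number density $\rho$ one has $m=4\pi\rho R$.

**Proposition 3.** *Vary $c_0\ge0$ with all other parameters, including $k_BT$, held fixed. The values of $c_0$ at which a given lamellar state is stable form an interval. If $m\ge0$ for all competing states, a lamellar state that is stable at $c_0$ is stable at every smaller $c_0$.*

*Proof.* Compare the lamellar state with any mixture of states of the same overall composition. The term $2\kappa c_0^2\phi_s$ cancels. The lamellar state is at least as favourable if and only if

$$
f_0^{\rm lam}\le f_0^{\rm mix}-4\kappa c_0m^{\rm mix}.
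$$

Each mixture imposes one linear inequality on $c_0$, and the common solutions form an interval. If $m^{\rm mix}\ge0$, each inequality survives a decrease of $c_0$. $\square$

One may instead compute $\phi_s$ for droplets from the shell volume $4\pi\rho(R^2+1/12)$. This adds $-\frac{2\pi}{3}\kappa\rho c_0^2$ to Eq. (15). That term also decreases with $c_0$, so the lamellar regions remain nested.

The argument is elementary. It shows that the trend computed in Ref. [6] can never reverse as $c_0$ decreases, whatever the moduli and the interactions.

### 4.3 Distance from the water apex

A highly swollen lamellar phase is a reservoir of amphiphile, and it dissolves if closed aggregates are too cheap to form. Dry bilayers fix the amphiphile chemical potential at $2\kappa c_0^2$. Write the oil chemical potential, relative to bulk oil, as $-2\kappa(1-r)p$, with $p\ge0$ now a free parameter. The excess energy of an aggregate is then

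$$
\Delta_p(\Sigma)=2\kappa(1-r)\big[\mathcal E+p(V-\delta A)\big].
$$

**Theorem 4.** *Let $\delta>0$ and $6c_0\delta\le r$. Taking the infimum over all admissible closed films with $V\ge\delta A$,*

$$
\max_{p\ge0}\ \inf_\Sigma\ \Delta_p(\Sigma)=\Delta_*\equiv8\pi\kappa\,(1-r-6c_0\delta).\tag{16}
$$

*Proof.* The dry micelle has $\Delta_p=\Delta_*$ for every $p$, which gives the upper bound.

For the lower bound, take $R=3\delta$ in Theorem 1:

$$
I_{3\delta}=V-\delta A-3\delta^2M+9\delta^3\int(H^2+D^2)\,dS\ge0 .
$$

For $p=2\bar c/(3\delta^2)$ we have

$$
\mathcal E+p(V-\delta A)=pI_{3\delta}+(1-6\bar c\delta)\int H^2dS+(\beta-6\bar c\delta)\int D^2dS .
$$

The hypothesis $6c_0\delta\le r$ means $\beta\ge6\bar c\delta$. Every closed surface has $\int H^2dS\ge4\pi$ [15]. The right side is therefore at least $4\pi(1-6\bar c\delta)$. $\square$

Theorem 4 does not require condition (13). For $\delta=1/2$ it covers the values $\bar\kappa/\kappa=-1/2$ and $c_0=1/15.3$ used in Figs. 1b and 2 of Ref. [6].

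We can now estimate the maximal swelling. This last step is a leading-order estimate for $\kappa\gg k_BT$, and it is not a theorem. We treat the isotropic phase as an ideal gas of closed aggregates, and we neglect van der Waals forces and the undulation pressure across the oil.

A stack with water spacing $l$ has an osmotic pressure of order $(k_BT)^2/(\kappa l^3)$ [16]. It is stable only while this exceeds the pressure of the gas at the same chemical potentials. The latter is proportional to $\exp(-\inf_\Sigma\Delta_p/k_BT)$, up to fluctuation prefactors. Optimizing over $p$ with Theorem 4 gives, for $\delta=1/2$,

$$
\ln l_{max}\simeq\frac{\Delta_*}{3k_BT}=\frac{8\pi\kappa}{3k_BT}\Big(1+\frac{\bar\kappa}{2\kappa}-3c_0\Big).\tag{17}
$$

The tip of the lamellar region lies at $\phi_s\simeq2/l_{max}$. Since $c_0$ is linear in temperature, the tip approaches the water apex exponentially as the temperature moves towards phase inversion. Van der Waals binding [6] or a transition to a sponge phase [17] may end the swelling earlier. In that case Eq. (17) is an upper estimate.

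## 5. Discussion

At zero temperature, the restriction to lamellae and droplets is now a consequence of the curvature model in the range (13). The resulting phase boundaries hold against all embedded films, including those without symmetry or constant mean curvature.

Some condition on $\bar\kappa$ is necessary. For $\delta=0$ we have $\sigma(R_*)=0$ and $p(R_*)=32\bar c^{\,3}/9$. A cylinder of radius $a$ contributes to $\mathcal E+p(R_*)V$ the amount

$$
\pi\Big[\frac{1+\beta}{2a}-2\bar c+\frac{32}{9}\bar c^{\,3}a^2\Big]
$$

per unit length. Its minimum over $a$ is negative if $(1+\beta)^2<4/3$. The conclusion of Theorem 2 therefore fails for $\bar\kappa/\kappa>-(2-\sqrt3)\simeq-0.27$.

The true threshold for ideal surfaces thus lies between $-2/3$ and $-0.27$, and we have not determined it. In particular, we do not obtain the complete ground-state diagram at $\bar\kappa/\kappa=-1/2$. For any $r$, however, Eq. (14) proves that droplets are optimal whenever $R=3\omega$ lies in $[R_*,1/\bar c]$ and $\bar cR\ge1-\beta/2$.

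Theorems 1, 2 and 4 concern the curvature energy alone. Proposition 3 includes thermal effects, but only through free energies of the form (15). Equation (17) should not be used quantitatively for $\kappa\simeq k_BT$. A natural next step is to add a thickness-dependent interaction to the local function $P$. This would test whether the reentrant droplet phase of Ref. [6] also survives against films of arbitrary shape.
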